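\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\id}{\mathbf 1}
\newcommand{\cc}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Maximal entanglement velocity in dual-unitary circuits:\\
arbitrary states, arbitrarily weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth of entanglement in dual-unitary circuits is studied for initial states that are not solvable. Foligno and Bertini proved that the entanglement velocity is maximal if the gates are dressed with independent Haar-random one-site unitaries and their entangling power exceeds a threshold. They conjectured that no threshold is needed. We prove this conjecture and determine the asymptotic form of the averaged purity. We also show that much less randomness suffices. The velocity is maximal for every weakly entangled initial state even if the noise is arbitrarily weak and is the same for all gates of a layer. Finally, with or without noise, the entanglement entropy in a translation-invariant dual-unitary quench is a convex function of time.
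\end{abstract}

\section{The problem, a heuristic picture, overview of results}\label{sec:intro}

This paper is devoted to the following question: \textit{Does a typical dual-unitary circuit generate entanglement at the largest rate that locality permits, whatever its initial state?}

A circuit is dual-unitary if it stays unitary when space and time are exchanged \cite{BKP1,GL}. For special initial states, called \textit{solvable}, the entanglement entropy in such a circuit can be computed, and it grows at the maximal rate \cite{BKP2,PBCP}. Conversely, Zhou and Harrow \cite{ZH} have shown that only dual-unitary gates can sustain this rate. The membrane picture of entanglement growth \cite{JHN,ZN} predicts that solvability is irrelevant at large scales. For a general product state, however, the exact calculations break down, and the initial growth is slower.

The work closest to ours is that of Foligno and Bertini \cite{FB}; see also \cite[Appendix D]{FZB}. They attach independent Haar-random one-site unitaries to the legs of all gates and estimate the averaged purity. For products of two-site states they prove that the velocity is maximal, provided the \textit{entangling power} of the gates exceeds a positive threshold. They also discuss matrix product states. On the basis of numerical evidence they argue that the conclusion holds for all entangling dual-unitary gates.

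We prove that it does, and we also remove two further restrictions. The initial state may be arbitrary. The noise need be neither Haar distributed nor independent from site to site: tiny random fields that depend only on time and on the sublattice are enough. Such noise preserves translation invariance, and the averaging of gates one by one, on which \cite{FB} relies, is then unavailable. We do not prove maximality for noiseless circuits made of a single gate; see Sects.~\ref{sec:discussion} and \ref{sec:examples}.

\subsection{Brickwork circuits and their entanglement}\label{sec:setup}

We fix $q\geq2$ and consider qudits $\cc^q$ placed at the sites of a long interval of $\mathbb Z$. An arbitrary finite-dimensional system may be attached to either end. At time $t=1,2,\dots$, a gate $U_{x,t}$ acts on the sites $x,x+1$, for every $x\equiv t$. All congruences are modulo $2$. The circuit is called \textit{homogeneous} if $U_{x,t}$ does not depend on $x$.

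Let $\psi_0$ be a unit vector and $\psi_t$ the state after $t$ layers. The \textit{cut} $x$ lies between the sites $x$ and $x+1$, and $\sigma_{x,t}$ denotes the reduced density matrix of $\psi_t$ on everything to its left. We set
\[
S(x,t):=-\tr\sigma_{x,t}\log\sigma_{x,t},\qquad
S^{(\alpha)}(x,t):=\frac{\log\tr\sigma_{x,t}^\alpha}{1-\alpha},
\]
and recall that $S\geq S^{(\alpha)}$ for $\alpha>1$. The chain is always taken long enough to contain the backward light cones that we consider. We write $S_t:=S(x,t)$, where $x\in\{0,1\}$ and $x\equiv t$. The \textit{entanglement velocity} is $v_E:=\lim_{t\to\infty}S_t/(t\log q)$, when the limit exists.

If $x\not\equiv t$, no gate of layer $t$ straddles the cut $x$, so that $\sigma_{x,t}$ and $\sigma_{x,t-1}$ have the same spectrum. Moving a cut by one site changes the entropy by at most $\log q$. For $x\equiv t$ it follows that $S(x,t)\leq S(x\pm1,t-1)+\log q$, and therefore
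\begin{equation}\label{upper}
S(x,t)\leq (t+1)\log q+\min_{|y-x|\leq t}S(y,0).
\end{equation}
Thus $v_E\leq1$ for weakly entangled initial states. In the language of \cite{ZN}, the membrane has a \textit{flat line tension} if \eqref{upper} is an equality to leading order.

A \textit{pair-product state} is obtained by putting the same unit vector $\varphi\in\cc^q\otimes\cc^q$ on all pairs of sites $x,x+1$ with $x$ even. It is solvable if $\varphi$ is maximally entangled. For $x\equiv t$, the gates $U_{y,s}$ with $|y-x|>t-s$ can be applied after all the others, and none of them straddles the cut $x$. Hence, for a pair-product state, the non-zero spectrum of $\sigma_{x,t}$ is determined by a triangle of gates acting on $t+1$ pairs.

A unitary $U$ on $\cc^q\otimes\cc^q$ is \textit{dual-unitary} if
\begin{equation}\label{DU}
\tr_1\big[U^*(\id\otimes b)U\big]=\tr(b)\id,\qquad
\tr_2\big[U^*(b\otimes\id)U\big]=\tr(b)\id
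\end{equation}
for all $q\times q$ matrices $b$. Either identity is equivalent to unitarity in the space direction. All gates in this paper are dual-unitary.

\subsection{Why the velocity should be maximal}

It is useful to think of the qudits as right-movers and left-movers that collide at the gates. For $x\equiv t$, the site $x+1$ carries a right-mover $R$. If $W$ denotes everything to its right, and $D(\cdot\|\cdot)$ the relative entropy, then
\[
S(x,t)-S(x+1,t-1)=\log q-D\big(\rho_{RW}\,\big\|\,q^{-1}\id\otimes\rho_W\big).
\]
The growth is thus maximal when $W$ cannot predict the result of any measurement on $R$.

Now follow $R$ along its light ray. It collides with left-movers that emerge from $W$ one after the other. By \eqref{DU}, a collision never improves the prediction. This observation leads to convexity in time. If, moreover, each gate is chosen only \textit{after} the left-mover has emerged, then $W$ can keep track of $R$ only by remaining almost maximally entangled with almost all left-movers. So there are two possibilities. Either $W$ loses track of $R$, and the entropy increases by $\log q$; or it does not, and the entropy is nearly maximal already.

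The difficulty is that a quantum state can be a superposition of both. We shall combine the two possibilities in one inequality for a single collision, Proposition~\ref{prop:gate}, whose constants do not depend on the size of the rest of the chain.

Sect.~\ref{sec:prelim} contains preliminaries and our assumption on the noise. The results are formulated in Sect.~\ref{sec:results} and proved in Sects.~\ref{sec:proof1} and \ref{sec:proof2}. Sect.~\ref{sec:examples} treats examples, and Appendix~\ref{app} supplies two trace inequalities.

\section{Transport along light rays, models of noise}\label{sec:prelim}

Let $Q:=q^2$, and let $\tau:=q^{-1}\tr$ be the normalized trace on one qudit. We fix Hermitian matrices $P_0=\id,P_1,\dots,P_{Q-1}$ with $\tau(P_iP_j)=\delta_{ij}$. Their operator norms are at most $\sqrt q$, and
\begin{equation}\label{twirl}
\sum_{j=0}^{Q-1}P_jXP_j=Q\,\tau(X)\id .
\end{equation}
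Unless stated otherwise, indices labelling these matrices run from $1$ to $Q-1$. By \eqref{DU}, there are Hermitian $q\times q$ matrices $\Omega_{ij}=\Omega_{ij}(U)$ such that
\begin{equation}\label{Omega}
U^*(\id\otimes P_j)U=\sum_iP_i\otimes\Omega_{ij}.
\end{equation}
Multiplying two such identities and tracing over the first factor, we find that $\sum_i\Omega_{ij}\Omega_{ik}=\delta_{jk}\id$. The square block matrix $\Omega$ is therefore unitary, so that also
\begin{equation}\label{unitary}
\sum_j\Omega_{ij}\Omega_{kj}=\delta_{ik}\id .
\end{equation}

The \textit{entangling power} of $U$, normalized as in \cite{FB}, is
\[
p(U):=1-\frac1{Q-1}\sum_{i,j}\tau(\Omega_{ij})^2\in[0,1].
\]
It is unchanged by one-site unitaries. It vanishes exactly when all $\Omega_{ij}$ are scalars, i.e., when $U$ equals the swap gate $F$ up to one-site unitaries. If $U$ is viewed as a pure state of four qudits, its marginal on the left input and the right output has purity $1-p(U)(Q-1)/Q$. The complementary marginal has the same purity, whence $p(FUF)=p(U)$.

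With a value $p$ we associate the number $\lambda:=1-pQ/(Q-1)$ and the depolarizing channel
\[
\D_\lambda(X):=\lambda X+(1-\lambda)\tau(X)\id=(1-p)X+\frac p{Q-1}\sum_kP_kXP_k .
\]
Since $Q\geq4$, we have $1-|\lambda|\geq2p/3$.

\begin{lemma}\label{lem:haar}
Let $U=G(u\otimes w)$, where $G$ is dual-unitary with entangling power $p$, and $u,w\in SU(q)$ are independent and Haar distributed. Then
\[
\E\sum_j\Omega_{ij}X\Omega_{kj}=\delta_{ik}\,\D_\lambda(X).
\]
\end{lemma}

\begin{proof}
Write $u^*P_lu=\sum_iO_{il}P_i$, so that $\Omega_{ij}=\sum_lO_{il}\,w^*\Omega_{lj}(G)w$. The adjoint representation is irreducible. Hence $\E O_{il}=0$ and $\E O_{il}O_{km}=\delta_{ik}\delta_{lm}/(Q-1)$. The same relations for $w$ show that, for a Hermitian matrix $H$,
\[
\E\,(w^*Hw)X(w^*Hw)=\tau(H)^2X+\frac{\tau(H^2)-\tau(H)^2}{Q-1}\sum_mP_mXP_m .
\]
We sum over $H=\Omega_{lj}(G)$ and use that $\sum_{l,j}\tau(\Omega_{lj}(G)^2)=Q-1$.
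\end{proof}

\begin{definition}
Let $\mathcal P$ be the space of real functions on $SU(q)\times SU(q)$ that are polynomials of degree at most $8$ in the real and imaginary parts of the matrix entries. A probability measure $\nu$ on this group is {\rm non-degenerate} if no non-zero element of $\mathcal P$ vanishes $\nu$-almost everywhere.
\end{definition}

All norms on $\mathcal P$ are equivalent. For non-degenerate $\nu$ there is thus a constant $c_\nu\in(0,1]$ with
\begin{equation}\label{cnu}
\int|f|\,d\nu\geq c_\nu\int|f|\,du\,dw,\qquad f\in\mathcal P,
\end{equation}
where $du\,dw$ is Haar measure. By analyticity, $\nu$ is non-degenerate if its support has an interior point. For the same reason, every neighborhood of the identity carries a non-degenerate measure with only $\dim\mathcal P$ atoms.

\medskip\noindent
\textbf{Assumption (N).} \textit{There are a filtration $(\mathcal F_t)_{t\geq0}$, a number $p_0>0$ and a non-degenerate measure $\nu$ such that
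\[
U_{x,t}=G_{x,t}\,(u_{x,t}\otimes w_{x,t}).
\]
Here $G_{x,t}$ is dual-unitary and $\mathcal F_{t-1}$-measurable, with $p(G_{x,t})\geq p_0$. Each pair $(u_{x,t},w_{x,t})$ is $\mathcal F_t$-measurable, is independent of $\mathcal F_{t-1}$, and has law $\nu$.}

\medskip
Nothing is required of the joint law within a layer. At one extreme, all pairs are independent and Haar distributed. This is the model of \cite{FB}, because Haar unitaries on the outgoing legs can be absorbed into the next layer. At the other extreme, $U_{x,t}=G(u_t\otimes w_t)$ is a homogeneous circuit whose gates are as close as one wishes to a fixed gate $G$. Initial states are chosen independently of the noise.

\section{Main results}\label{sec:results}

Our first theorem is a converse to \eqref{upper}.

\begin{theorem}\label{thm:main}
Suppose that Assumption (N) holds, and let $K:=27q^2/(c_\nu p_0)$. Then, for every initial state, all $x\equiv t$ and all $0<\eps\leq\frac12$,
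\begin{equation}\label{main}
\E\tr\sigma_{x,t}^{1+\eps}\;\leq\; q^2\,e^{K\eps^2t}\,q^{-\eps t}\sum_{|y-x|\leq t}\tr\sigma_{y,0}^{1+\eps}.
\end{equation}
Consequently, for every $r>0$, with probability at least $1-e^{-r}$,
\begin{equation}\label{lower}
S(x,t)\geq t\log q+\min_{|y-x|\leq t}S^{(1+\eps)}(y,0)-K\eps t-\frac{r+\log\big(q^2(2t+1)\big)}{\eps}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:membrane}
Choose $\eps=\sqrt{(\log t)/t}$ and $r=2\log t$. If the initial state obeys an area law, then \eqref{upper} and \eqref{lower} give
\[
S(x,t)=t\log q+O\big(\sqrt{t\log t}\,\big)
\]
with probability at least $1-t^{-2}$. Hence $v_E=1$ almost surely. For strongly entangled initial states, the two bounds show that the line tension is flat whenever $S^{(1+\eps)}(y,0)=S(y,0)+o(t)$, uniformly for $|y-x|\leq t$.
\end{remark}

The next result involves no randomness. It states that the entropy satisfies a discrete wave inequality.

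\begin{theorem}\label{thm:convex}
For every dual-unitary circuit, every initial state and all $x\equiv t$, $t\geq1$,
\begin{equation}\label{wave}
S(x,t)+S(x,t-1)\geq S(x-1,t-1)+S(x+1,t-1).
\end{equation}
Suppose that $S(x,t)$ is $2$-periodic in $x$, as it is for a homogeneous circuit and a pair-product state. Then $t\mapsto S_t$ is convex, and $v_E$ exists and is given by
\begin{equation}\label{sup}
v_E\log q=\lim_{t\to\infty}(S_{t+1}-S_t)=\sup_{t\geq1}\frac{S_t-S_0}t .
\end{equation}
\end{theorem}

An extreme case of \eqref{wave} is the theorem of \cite{ZH} that dual-unitary gates propagate a zigzag entropy profile of maximal amplitude. Combining our two theorems, we obtain statements that have no exceptional initial states.

\begin{corollary}\label{cor}
Under Assumption (N) there is a constant $C=C(q,p_0,\nu)$ such that, almost surely, the following holds for all sufficiently large $t$, simultaneously for all pair-product states.
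\begin{enumerate}
\item[(i)] $|S_t-t\log q|\leq C\sqrt{t\log t}$. In particular, $v_E=1$.
\item[(ii)] If the circuit is homogeneous, the increments $S_{t+1}-S_t$ are non-decreasing, and
\[
0\leq\log q-(S_{t+1}-S_t)\leq C\sqrt{(\log t)/t}.
\]
\item[(iii)] If the circuit is homogeneous, the entropy $S_I(t)$ of any interval $I$ of $\ell$ sites satisfies
\[
|S_I(t)-m\log q|\leq Cm\sqrt{(\log t)/t},\qquad m:=\min\{2t,\ell\}.
\]
\end{enumerate}
\end{corollary}

Part (i) contains the conjecture of \cite{FB}. For their model a sharper result holds. It extends their linear bound on the rescaled averaged purity to every positive entangling power.

\begin{theorem}\label{thm:purity}
Let $U_{x,t}=G_{x,t}(u_{x,t}\otimes w_{x,t})$, where the $G_{x,t}$ are non-random dual-unitary gates with a common entangling power $p>0$, and all $u_{x,t},w_{x,t}$ are independent and Haar distributed. Consider a pair-product state, and set $\gamma:=q\tr\rho_\varphi^2-1$, where $\rho_\varphi$ is a one-site marginal of $\varphi$. Then there are constants $\kappa\geq0$, $\kappa'$ and $c>0$ such that, for $x\equiv t$,
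\[
\E\tr\sigma_{x,t}^2=q^{-t-1}\big(\kappa t+\kappa'+O(e^{-ct})\big).
\]
If $p\leq1-q^{-2}$, then $\kappa\geq\gamma$.
\end{theorem}

\begin{remark}
One has $\gamma>0$ unless the state is solvable. For qubits, the condition $p\leq1-q^{-2}$ is automatic (see Sect.~\ref{sec:examples}), so the factor $t$ is then really present. By Markov's inequality and the Borel--Cantelli lemma, in this model all R\'enyi entropies of order at most $2$ equal $t\log q+O(\log t)$ almost surely.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:convex}, and of Corollary \ref{cor}}\label{sec:proof1}

We work with operators on $\mathcal K\otimes\cc^q$, where $\mathcal K$ has arbitrary finite dimension. From now on, $\tau$ and $\D_\lambda$ act on the last factor, and an operator $X$ on $\mathcal K$ is identified with $X\otimes\id$. We use the norm
\[
\|X\|^2:=q^{-1}\tr X^*X=\tr_{\mathcal K}\tau(X^*X),
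\]
and put $\|X\|^2:=\sum_j\|X_j\|^2$ for a family $X=(X_j)$. Operators multiply families componentwise. For a family $y=(y_i)$ of operators on $\mathcal K$ we define
\[
(y\Omega)_j:=\sum_iy_i\otimes\Omega_{ij}.
\]
By \eqref{unitary}, $\sum_j(y\Omega)_j(y\Omega)_j^*=\sum_iy_iy_i^*$, and likewise with the factors in the opposite order. Hence
\begin{equation}\label{isometry}
\|X(y\Omega)\|=\|Xy\|,\qquad\|(y\Omega)X\|=\|yX\|
\end{equation}
for every operator $X$ on $\mathcal K\otimes\cc^q$.

The map $\tau$ is the average of the conjugations by the $Q$ discrete Weyl unitaries, one of which is $\id$. For $0<s\leq1$, the function $x^s$ is operator monotone and operator concave \cite[Chap.~V]{Bh}. Thus, for $\sigma\geq0$ and $\rho:=\tau(\sigma)$,
\begin{equation}\label{order}
\sigma^s\leq Q^s\rho^s,\qquad\tau(\sigma^s)\leq\rho^s .
\end{equation}

We fix $0<\eps\leq\frac12$ and put $a:=(1+\eps)/2$. The quantity that we transport along light rays is
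\begin{equation}\label{N}
N(\sigma):=\sum_j\tr\big(\sigma^aP_j\,\sigma^aP_j\big)\geq0,
\end{equation}
where $P_j$ acts on the last qudit. It vanishes exactly when this qudit is maximally mixed and uncorrelated with a system purifying $\sigma$. The use of R\'enyi indices close to $1$ to handle adaptively prepared systems is familiar from entropy accumulation \cite{DFR}.

\subsection{Moving a cut, passing a gate}

\begin{lemma}\label{lem:cut}
Let $\sigma\geq0$ act on $\mathcal K\otimes\cc^q$, and let $\sigma_{\mathcal K}=q\,\tau(\sigma)$ be its marginal. Then
\[
\tr\sigma_{\mathcal K}^{1+\eps}\leq q^{-\eps}\big(\tr\sigma^{1+\eps}+N(\sigma)\big),\qquad
N(\sigma)\leq (Q-1)\tr\sigma^{1+\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{twirl}, $\tr\sigma^{2a}+N(\sigma)=q^3\|\tau(\sigma^a)\|^2$. The second claim follows because $\tau$ is an orthogonal projection. For the first, let $\rho=\tau(\sigma)$. We apply Lemma~\ref{lem:A2} with $\Sigma=Q\rho$, and then the Cauchy--Schwarz inequality:
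\[
Q^{2a-1}\|\rho^a\|^2\leq Q^a\tr_{\mathcal K}\big(\rho^a\,\tau(\sigma^a)\big)\leq Q^a\|\rho^a\|\,\|\tau(\sigma^a)\|.
\]
Therefore $\tr\sigma_{\mathcal K}^{2a}=q^{2a}\|\rho^a\|^2\leq q^{4-2a}\|\tau(\sigma^a)\|^2$. Since $4-2a=3-\eps$, the claim follows.
\end{proof}

The following estimate is the central step.

\begin{proposition}\label{prop:gate}
Let $\mathcal K=\mathcal V\otimes\cc^q$, and let $\sigma\geq0$ act on $\mathcal K\otimes\cc^q$. Let $U=G(u\otimes w)$ act on the last two qudits, where $G$ is dual-unitary and $p(G)\geq p_0$. Then
\[
\int N(U\sigma U^*)\,d\nu(u,w)\leq q^{-\eps}(1+K\eps^2)\,N(\sigma_{\mathcal K}).
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $\sigma$ is invertible. We set
\[
\rho:=\tau(\sigma),\qquad A_z:=\sigma^z\rho^{-z},\qquad\xi_i:=\rho^{a/2}P_i\,\rho^{a/2},\qquad T_s:=A_s(\xi\Omega)A_s^* ,
\]
where $P_i$ acts on the last qudit of $\mathcal K$, $z$ is complex and $s$ is real. By \eqref{Omega} and \eqref{N},
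\[
N(\sigma_{\mathcal K})=q^{1+\eps}\|\xi\|^2,\qquad N(U\sigma U^*)=q\,\|T_{a/2}\|^2 .
\]
After rescaling $\sigma$ we have $\|\xi\|=1$, and we must show that $\int\|T_{a/2}\|^2d\nu\leq1+K\eps^2$.

It follows from \eqref{order} that, for $0\leq\re z\leq\frac12$,
\begin{equation}\label{strip}
\|A_z\|_{\rm op}\leq q,\qquad
\|A_z\xi\|^2=\sum_i\tr_{\mathcal K}\big(\xi_i\,\rho^{-\bar z}\,\tau(\sigma^{2\re z})\,\rho^{-z}\xi_i\big)\leq1 .
\end{equation}
Let $\eta:=1-\|A_{1/4}\xi\|^2\in[0,1]$. We show that the gate produces a gain of order $\eta$ at $s=\frac14$, while the passage to $s=\frac a2=\frac{1+\eps}4$ costs only $O(\eps\sqrt\eta)$.

\smallskip\noindent\textit{Step 1: the gain.}
The operators $y_i:=\rho^{-1/4}\xi_i\rho^{-1/4}$ are Hermitian, and $T_{1/4}=\sigma^{1/4}(y\Omega)\sigma^{1/4}$. Lemma~\ref{lem:A1} gives
\begin{equation}\label{contraction}
\|T_{1/4}\|\leq1\qquad\text{for all }u,w .
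\end{equation}
Put $h:=\sigma^{1/2}$ and $h_0:=\tau(h)$, and define
\[
B(X):=q^{-1}\sum_i\tr(h\,y_iXy_i),\qquad\beta_0:=B(h_0),\qquad\beta_1:=B(h).
\]
The functional $B$ is positive. By Lemma~\ref{lem:haar},
\begin{equation}\label{haaraverage}
\int\|T_{1/4}\|^2\,du\,dw=B(\D_\lambda h)=\beta_0+\lambda(\beta_1-\beta_0).
\end{equation}
If $X$ is Hermitian and $\tau(X^2)=\rho$, then
\[
B(X)\leq B(|X|)=\big\|\sigma^{1/4}\,y\,(X^2)^{1/4}\big\|^2\leq1 ,
\]
by Lemma~\ref{lem:A1} with $\Omega_{ij}=\delta_{ij}\id$. This applies to $X=h$. It also applies to $X=2h_0-h$, because $\tau(X^2)=4h_0^2-4h_0^2+\rho$. We obtain $\beta_1\leq1$ and $2\beta_0-\beta_1\leq1$, that is,
\[
|\beta_1-\beta_0|\leq1-\beta_0 .
\]
Moreover, $h_0\leq\rho^{1/2}$ by \eqref{order}, so that $\beta_0\leq B(\rho^{1/2})=\|A_{1/4}\xi\|^2=1-\eta$. The right side of \eqref{haaraverage} is therefore at most $1-(1-|\lambda|)\eta$.

The function $1-\|T_{1/4}\|^2$ of $(u,w)$ belongs to $\mathcal P$, and it is non-negative by \eqref{contraction}. Hence \eqref{cnu} yields
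\begin{equation}\label{gain}
\int\|T_{1/4}\|^2\,d\nu\leq1-\delta\eta,\qquad\delta:=\tfrac23c_\nu p_0 .
\end{equation}

\smallskip\noindent\textit{Step 2: the cost.}
Expand the entire function $A_{(1+\zeta)/4}\,\xi=\sum_{n\geq0}g_n\zeta^n$. By \eqref{strip}, its norm is at most $1$ on the unit circle. Parseval's identity gives $\sum_n\|g_n\|^2\leq1$. Since $\|g_0\|^2=1-\eta$, we have $\sum_{n\geq1}\|g_n\|^2\leq\eta$. Taking $\zeta=\eps$, we find that
\[
\|(A_{a/2}-A_{1/4})\xi\|\leq\sqrt\eta\,\Big(\sum_{n\geq1}\eps^{2n}\Big)^{1/2}\leq\tfrac32\,\eps\sqrt\eta .
\]
Next,
\[
T_{a/2}-T_{1/4}=(A_{a/2}-A_{1/4})(\xi\Omega)A_{a/2}^*+A_{1/4}(\xi\Omega)(A_{a/2}-A_{1/4})^* .
\]
The $\xi_i$ are Hermitian. By \eqref{isometry} and \eqref{strip}, each of the two terms thus has norm at most $q\|(A_{a/2}-A_{1/4})\xi\|$, and
\begin{equation}\label{cost}
\|T_{a/2}-T_{1/4}\|\leq3q\eps\sqrt\eta .
\end{equation}

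Combining \eqref{contraction}, \eqref{gain} and \eqref{cost}, we arrive at
\[
\int\|T_{a/2}\|^2d\nu\leq1-\delta\eta+6q\eps\sqrt\eta+9q^2\eps^2\leq1+\frac{9q^2\eps^2}\delta+9q^2\eps^2 .
\]
As $\delta\leq1$ and $18q^2/\delta=K$, this is at most $1+K\eps^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Z(x,t):=\tr\sigma_{x,t}^{1+\eps}$ and, for $x\equiv t$, let $N(x,t):=N(\sigma_{x+1,t})$.

Let $x\equiv t$. Layer $t+1$ transforms $\sigma_{x+2,t}$ by the gate $U_{x+1,t+1}$ and by a unitary acting to the left of the cut $x$. The latter has no effect on \eqref{N}. The matrices $\sigma_{x+2,t}$ and $G_{x+1,t+1}$ are $\mathcal F_t$-measurable. Proposition~\ref{prop:gate} therefore gives
\begin{equation}\label{super}
\E\big[N(x+1,t+1)\,\big|\,\mathcal F_t\big]\leq q^{-\eps}e^{K\eps^2}N(x,t).
\end{equation}
Only one gate of the layer enters here, which is why correlations within a layer are harmless.

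For $x\equiv t\geq1$ we have $Z(x+1,t)=Z(x+1,t-1)$, so Lemma~\ref{lem:cut} shows that
\[
Z(x,t)\leq q^{-\eps}\big(Z(x+1,t-1)+N(x,t)\big).
\]
By iteration,
\begin{equation}\label{sum}
Z(x,t)\leq q^{-\eps t}Z(x+t,0)+\sum_{k=0}^{t-1}q^{-\eps(k+1)}N(x+k,t-k).
\end{equation}
We follow each term back to time $0$ by means of \eqref{super}, and then use the second part of Lemma~\ref{lem:cut}:
\[
\E N(x+k,t-k)\leq q^{-\eps(t-k)}e^{K\eps^2t}\,(Q-1)\,Z(x-t+2k+1,0).
\]
The cuts $x-t+2k+1$ and $x+t$ are distinct and lie in $[x-t,x+t]$. Insertion in \eqref{sum} proves \eqref{main}. The bound \eqref{lower} follows from Markov's inequality and $S\geq S^{(1+\eps)}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:convex}}

Let $x\equiv t$, and let $\Phi$ be the channel that applies $U=U_{x,t}$ and then traces out the site $x+1$. The second identity in \eqref{DU} is equivalent to $\tr_2[U(b\otimes\id)U^*]=\tr(b)\id$. Hence
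\[
\Phi\big(\sigma_{x,t-1}\otimes q^{-1}\id\big)=\sigma_{x-1,t-1}\otimes q^{-1}\id .
\]
The state $\Phi(\sigma_{x+1,t-1})$ is unitarily equivalent to $\sigma_{x,t}$, and its marginal to the left of the cut $x-1$ is $\sigma_{x-1,t-1}$. Relative entropy does not increase under channels \cite{Lin}. Applied to the pair $\sigma_{x+1,t-1}$ and $\sigma_{x,t-1}\otimes q^{-1}\id$, this says that
\[
\log q+S(x-1,t-1)-S(x,t)\leq\log q+S(x,t-1)-S(x+1,t-1),
\]
which is \eqref{wave}. For $t\geq2$ we have $S(x,t-1)=S(x,t-2)$. In the periodic case, \eqref{wave} thus reads $S_t+S_{t-2}\geq2S_{t-1}$. The increments are bounded by $\log q$, and \eqref{sup} follows. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

The unit sphere of $\cc^q\otimes\cc^q$ has a $t^{-2}$-net with at most $(3t^2)^{2Q}$ points. We apply \eqref{lower} to each of them, with $\eps=\sqrt{(\log t)/t}$ and $r=2Q\log(3t^2)+2\log t$. By the Borel--Cantelli lemma, almost surely $S_t\geq t\log q-C\sqrt{t\log t}$ on the whole net, for all large $t$.

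If $\varphi$ and $\varphi'$ are at distance at most $t^{-2}$, their $(t+1)$-fold tensor powers are at distance at most $2/t$. By Sect.~\ref{sec:setup}, $S_t$ is the entropy of $t+1$ qudits in a unitary image of this tensor power. The Fannes--Audenaert inequality \cite{Au} shows that the two entropies differ by at most $\frac2t(t+1)\log q+\log2$. Together with \eqref{upper}, this proves (i). Part (ii) follows from (i), since convexity gives $S_{t+1}-S_t\geq(S_t-S_0)/t$.

For (iii), let $J$ be an interval of at least $2t+2$ sites, bounded by two cuts of the parity of $t$. The triangles of gates below the two cuts act on disjoint sets of pairs, so $S_J(t)=2S_t$. If $\ell\geq2t+4$, then $I$ differs from such an interval by at most two sites, and (i) applies.

If $\ell<2t+4$, we take $|J|=2t+6$. Then $J$ contains $k=\lfloor(2t+5)/(\ell+1)\rfloor\geq t/(2\ell)$ disjoint translates of $I$ by even distances. They all have entropy $S_I(t)$. By subadditivity,
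\[
0\leq k\big(\ell\log q-S_I(t)\big)\leq|J|\log q-2S_t=O\big(\sqrt{t\log t}\,\big).
\]
Since either $m=\ell$, or $m=2t$ and $\ell-m\leq3$, this proves (iii). \hfill$\square$

\section{Proof of Theorem \ref{thm:purity}, and discussion}\label{sec:proof2}

\subsection{The averaged purity}

Let $n=t+1$, and label the pairs under the triangle by $(L_1,R_1),\dots,(L_n,R_n)$, from left to right. We attach tensor factors to movers rather than to sites, which amounts to replacing each gate $U$ by $FU$. For $j<k$, the movers $R_j$ and $L_k$ collide at time $k-j$; let $V_{jk}$ be the corresponding unitary. We denote the resulting vector by $\Psi_n$ and its marginal on $L_1\cdots L_n$ by $\varrho_n$. Then $\tr\sigma_{x,t}^2=\tr\varrho_n^2$.

The collisions of $R_1$ can be performed last, and so can those of $L_n$. Thus
\begin{equation}\label{peel}
\Psi_n=V_{1n}\cdots V_{12}\,(\varphi\otimes\Psi')=V_{1n}\cdots V_{n-1,n}\,(\Psi''\otimes\varphi).
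\end{equation}
Each of the vectors $\Psi'$, $\Psi''$ belongs to a triangle with $n-1$ pairs and is independent of the gates written in front of it.

For a string $\mathbf i\in\{0,\dots,Q-1\}^n$, let $P_{\mathbf i}:=P_{i_1}\otimes\dots\otimes P_{i_n}$, and let $|\mathbf i|$ be the number of non-zero entries. We set $m_{\mathbf i}:=\E(\tr\varrho_nP_{\mathbf i})^2$ and
\[
Y_n:=q^n\,\E\tr\varrho_n^2=\sum_{\mathbf i}m_{\mathbf i},\qquad
\Gamma_n:=q^n\,\E\tr\big(\varrho_n\,\D_\lambda^{\otimes n}\varrho_n\big)=\sum_{\mathbf i}\lambda^{|\mathbf i|}m_{\mathbf i}\geq0,
\]
with $Y_0=\Gamma_0=1$. These numbers do not depend on the position of the triangle. Indeed, they are unchanged if independent Haar unitaries are also attached to all outgoing legs, and the averaged two-copy action of a dual-unitary gate dressed on all four legs depends only on $p$ \cite{FB}.

\medskip\noindent\textit{Step 1: removing the first pair.}
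A recursion of the following kind, in diagrammatic form, is also used in \cite{FB}. Let $b_i$ be the expectation of $P_i$ on $R_1$ in the state $\varphi$, so that $\sum_ib_i^2=\gamma$. Conjugate $P_j$, acting on $R_1$, by $V_{1n}\cdots V_{12}$, and take the expectation in $\varphi$. By \eqref{Omega}, the result is the Hermitian operator
\[
M_j:=\sum_ib_i\,\big(\Omega^{(2)}\Omega^{(3)}\cdots\Omega^{(n)}\big)_{ij},
\]
where the entries of $\Omega^{(k)}$ act on $L_k$. Applying Lemma~\ref{lem:haar} for $k=n,\dots,2$, we get
\begin{equation}\label{line}
\E\sum_jM_jXM_j=\gamma\,\D_\lambda^{\otimes(n-1)}(X)
\end{equation}
for every fixed $X$.

The purity of $\varrho_n$ equals that of the marginal on $R_1\cdots R_n$. We expand the latter in the basis $P_0,\dots,P_{Q-1}$ of $R_1$. If $\varrho'$ is the marginal of $\Psi'$ on its left-movers, the Schmidt decomposition of $\Psi'$ gives
\[
q\tr\varrho_n^2=\tr\varrho'^2+\sum_j\tr\Big[\big(\tr_{L_2\cdots L_n}M_j|\Psi'\rangle\langle\Psi'|\big)^2\Big]
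=\tr\varrho'^2+\sum_j\tr(\varrho'M_j\varrho'M_j).
\]
By \eqref{line}, it follows that
\begin{equation}\label{recursion}
Y_n=Y_{n-1}+\gamma\,\Gamma_{n-1}.
\end{equation}
It remains to prove that $\Gamma_n$ converges exponentially fast.

\medskip\noindent\textit{Step 2: removing the last pair.}
Let $\sum'$ denote a sum over strings with $i_n\neq0$. By \eqref{peel}, $\Psi_n$ and $\Psi''$ have the same marginal on $L_1\cdots L_{n-1}$. Hence
\begin{equation}\label{differences}
{\sum}'m_{\mathbf i}=Y_n-Y_{n-1}=\gamma\,\Gamma_{n-1},\qquad
{\sum}'\lambda^{|\mathbf i|}m_{\mathbf i}=\Gamma_n-\Gamma_{n-1}.
\end{equation}
We claim that
\begin{equation}\label{single}
m_{\mathbf i}\leq\gamma\,q^{|\mathbf i|}\,\theta^{n-1}\quad\text{if }i_n\neq0,\qquad\theta:=|\lambda|+\frac{1-|\lambda|}q<1 .
\end{equation}
Write $P_{\mathbf i}=P'\otimes P_{i_n}$. The mirror image of Step 1 provides operators $M'_j$ on $R_1\cdots R_{n-1}$ with
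\[
\tr\varrho_nP_{\mathbf i}=\tr(XM'_{i_n}),\qquad X:=\tr_{L_1\cdots L_{n-1}}\big(P'|\Psi''\rangle\langle\Psi''|\big).
\]
They are independent of $X$, and they satisfy \eqref{line} because $p(FGF)=p(G)$. The operator $X$ is Hermitian, with trace norm at most $\|P'\|_{\rm op}\leq q^{|\mathbf i|/2}$. We condition on $X$, insert its spectral decomposition, and use the Cauchy--Schwarz inequality. This gives
\[
m_{\mathbf i}\leq q^{|\mathbf i|}\sup_\pi\E\sum_j\tr(\pi M'_j\pi M'_j)=\gamma\,q^{|\mathbf i|}\sup_\pi\tr\big(\pi\,\D_\lambda^{\otimes(n-1)}\pi\big),
\]
where $\pi$ ranges over projections of rank one. Expansion in strings shows that the last trace does not decrease if $\lambda$ is replaced by $|\lambda|$. It then equals
\[
\sum_{A\subset\{1,\dots,n-1\}}|\lambda|^{|A|}\Big(\frac{1-|\lambda|}q\Big)^{n-1-|A|}\tr\pi_A^2\;\leq\;\theta^{n-1},
\]
where $\pi_A$ is the marginal on $A$. This proves \eqref{single}.

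\medskip\noindent\textit{Step 3: closing the recursion.}
Strings of large weight are damped in \eqref{differences}, while strings of small weight are few and obey \eqref{single}. A similar dichotomy is used in \cite{DFW}. Choose $s>1$ so large that $\theta(1+q^3|\lambda|^s)<1$. By H\"older's inequality,
\begin{align*}
|\Gamma_n-\Gamma_{n-1}|&\leq\Big({\sum}'m_{\mathbf i}\Big)^{1-1/s}\Big({\sum}'|\lambda|^{s|\mathbf i|}m_{\mathbf i}\Big)^{1/s}\\
&\leq(\gamma\Gamma_{n-1})^{1-1/s}\Big(\gamma\,\theta^{n-1}(1+q^3|\lambda|^s)^n\Big)^{1/s}
\leq Ce^{-cn}(1+\Gamma_{n-1})
\end{align*}
for some $C,c>0$. Since $\prod_n(1+Ce^{-cn})<\infty$, the sequence $\Gamma_n$ is bounded. It then follows that $\Gamma_n=\Gamma_\infty+O(e^{-cn})$. Summing \eqref{recursion} proves the asserted asymptotics, with $\kappa=\gamma\Gamma_\infty$. If $p\leq1-q^{-2}$, then $\lambda\geq0$, and the zero string alone shows that $\Gamma_n\geq1$. \hfill$\square$

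\subsection{What is not proved}\label{sec:discussion}

Theorem~\ref{thm:purity} suggests that the error $\sqrt{t\log t}$ in Corollary~\ref{cor} is not optimal. Our bounds do not give maximal growth for R\'enyi entropies of order larger than $2$, nor, under Assumption (N) alone, for any fixed order larger than $1$.

The more substantial restriction is the need for noise that varies in time. It enters in \eqref{super}, where a gate must be unknown to the state on which it acts. Whether $v_E=1$ for generic time-periodic dual-unitary circuits, with or without spatial disorder, is left open. For such circuits we have Theorem~\ref{thm:convex} and the approximate result of Sect.~\ref{sec:periodic}.

\section{Examples of circuits}\label{sec:examples}

\subsection{Qubits}

Up to one-site unitaries, every dual-unitary gate on two qubits has the form $G=F\exp(iJ\sigma^z\otimes\sigma^z)$; see \cite{BKP1}. From \eqref{Omega} one finds that $\sum_{i,j}\tau(\Omega_{ij})^2=1+2\cos^22J$, so that
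\[
p(G)=\tfrac23\sin^22J\leq\tfrac23<1-q^{-2}.
\]
The value $J=\pi/4$ corresponds to the self-dual kicked Ising chain. Our results apply whenever $\sin2J\neq0$, and hence to gates arbitrarily close to the swap gate. As noise one may take two magnetic fields, one on each sublattice, drawn independently at each time step from an arbitrarily small ball in $\mathbb R^3$.

\subsection{Swap gates and permutation gates}

Neither part of Assumption (N) can simply be omitted. If $p=0$, the movers do not interact. Then $S_t=(t+1)S_0$ for any one-site noise, and only the solvable pair-product states have $v_E=1$.

Next, suppose that there is no noise and that the gate permutes the computational basis. An example with $p=\frac23$ is the product of a swap and a controlled-NOT gate. Let $H(\varphi)$ be the Shannon entropy of the squared moduli of the amplitudes of $\varphi$. The corresponding entropy of $\Psi_n$ is $nH(\varphi)$, and it dominates the entropy of $\varrho_n$. Hence $v_E\leq H(\varphi)/\log q$, which is less than $1$ on a non-empty open set of initial states.

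\subsection{Circuits that are periodic in space and time}\label{sec:periodic}

Let $G$ be any dual-unitary gate with $p(G)>0$, and let $\eta>0$. By Corollary~\ref{cor}, there are an even number $T$ and dual-unitary gates $U_1,\dots,U_T$, all within distance $\eta$ of $G$, for which the homogeneous circuit satisfies
\[
S_T-S_0>(1-\eta)\,T\log q\qquad\text{for all }\varphi .
\]
By continuity and compactness, this remains true in a neighborhood of $(U_1,\dots,U_T)$. According to \eqref{sup}, no later choice of homogeneous dual-unitary layers can undo it. In particular, we may repeat the $T$ layers periodically. Arbitrarily close to the circuit generated by $G$, there is thus a relatively open set of dual-unitary Floquet circuits in which \textit{every} pair-product state has $v_E>1-\eta$.

\appendix
\section{Two trace inequalities}\label{app}

We use the notation of Sect.~\ref{sec:proof1}. For $\Omega_{ij}=\delta_{ij}\id$, the first lemma is a consequence of Lieb's concavity theorem \cite{Lieb}; see also \cite{Uh}. The usual proof by interpolation covers general $\Omega$.

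\begin{lemma}\label{lem:A1}
Let $\sigma,\sigma'\geq0$ act on $\mathcal K\otimes\cc^q$, and let $\rho=\tau(\sigma)$, $\rho'=\tau(\sigma')$. If the Hermitian matrices $\Omega_{ij}$ satisfy \eqref{unitary}, then, for every family $y$ of operators on $\mathcal K$,
\[
\big\|\sigma^{1/4}(y\Omega)\sigma'^{1/4}\big\|\leq\big\|\rho^{1/4}y\,\rho'^{1/4}\big\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma$ and $\sigma'$ are invertible. Let $\xi:=\rho^{1/4}y\rho'^{1/4}$ and
\[
f(z):=\sigma^z\rho^{-z}\,(\xi\Omega)\,\rho'^{\,z-1/2}\sigma'^{\,1/2-z}.
\]
This function is holomorphic and bounded on the strip $0\leq\re z\leq\frac12$. For $\re z=\frac12$, the last two factors are unitary, and \eqref{isometry} gives
\[
\|f(z)\|^2=\|\sigma^z\rho^{-z}\xi\|^2=\sum_i\tr_{\mathcal K}\big(\xi_i^*\rho^{-\bar z}\,\tau(\sigma)\,\rho^{-z}\xi_i\big)=\|\xi\|^2 .
\]
For $\re z=0$, the first two factors are unitary, and the same computation applies on the right. By the three-lines theorem, $\|f(\frac14)\|\leq\|\xi\|$.
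\end{proof}

The second lemma replaces an appeal to the subadditivity theorem of Bourin and Uchiyama \cite{BU}, from which Lemma~\ref{lem:cut} could also be derived.

\begin{lemma}\label{lem:A2}
If $0\leq\sigma\leq\Sigma$ and $\frac12<a\leq1$, then $\tr(\Sigma^{2a-1}\sigma)\leq\tr(\Sigma^a\sigma^a)$.
\end{lemma}

\begin{proof}
Again we may assume invertibility. The function $x^{a-1}$ is operator decreasing, so $\sigma^a\geq\sigma^{1/2}\Sigma^{a-1}\sigma^{1/2}$. In an eigenbasis of $\Sigma$, with eigenvalues $s_k$, the numbers $c_{kl}:=|(\sigma^{1/2})_{kl}|^2$ are symmetric in $k$ and $l$. Therefore
\begin{align*}
\tr(\Sigma^a\sigma^a)-\tr(\Sigma^{2a-1}\sigma)&\geq\sum_{k,l}c_{kl}\big(s_k^as_l^{a-1}-s_k^{2a-1}\big)\\
&=\frac12\sum_{k,l}c_{kl}\,(s_k^a-s_l^a)(s_l^{a-1}-s_k^{a-1})\geq0 .\qedhere
\end{align*}
\end{proof}

\end{document}
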